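\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Linear differential equations and nonlinear evolution equations:\\ All the common solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of a nonlinear equation can be sought among the solutions of a linear equation. We determine everything that this yields when the linear equation has constant coefficients and arbitrary order in both $x$ and $t$. The nonlinear equation is $u_t=\partial_x^m(\Lambda(\partial_x)u+f(u))$, of order at least two, where $m$ is $0$ or $1$ and $f$ is a nonlinear polynomial. This class contains the KdV, Burgers, Kuramoto--Sivashinsky, Fisher and Swift--Hohenberg equations. Every local analytic common solution is a plane wave, a centred rarefaction, or a member of one explicit family peculiar to Burgers' equation. Which of these occur is read off from the linear factors of the linear operator. No integrability, growth or boundary condition is assumed.
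\end{abstract}

\section{Introduction}

Explicit solutions are scarce in nonlinear mechanics and plentiful in the linear theory. Nair \cite{Nair} proposed a way to transfer them. One takes a known solution of the nonlinear equation, called the seed, finds a linear equation that it satisfies, and tests the other solutions of that linear equation. For instance, the seed $\cos t$ of $\dot x^4=(x^2-1)^2$ leads to $x^{(4)}=x$, and from there to the further solution $\cosh t$. In the same spirit, the soliton of speed $c$ of the KdV equation
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0
\end{equation}
satisfies the wave equation
\begin{equation}\label{wave}
u_{tt}=c^2u_{xx}.
\end{equation}
The method is supported in \cite{Nair} by examples. That paper suggests that linear equations of higher order should give more solutions, and it leaves the KdV and Burgers equations for later work.

The underlying problem is to find all common solutions of a given nonlinear equation and a linear equation
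\begin{equation}\label{lin}
P(\partial_x,\partial_t)u=0,
\end{equation}
where $P$ is a nonzero polynomial. We solve it for every $P$ and every equation
\begin{equation}\label{evo}
u_t=\partial_x^m\bigl(\Lambda(\partial_x)u+f(u)\bigr),\qquad m\in\{0,1\}.
\end{equation}
Here $\Lambda$ and $f$ are complex polynomials, and
\[
k=\deg\Lambda,\qquad n=k+m\ge2,\qquad q=\deg f\ge2 .
\]

Appending a side condition is the method of differential constraints, developed by Yanenko's school and by Olver and Rosenau \cite{OR}; see also \cite{KP}. The closest earlier work uses linear side conditions. Cherniha \cite{Ch}, Galaktionov and Svirshchevskii \cite{GS}, and Ma \cite{Ma} append linear ordinary differential equations of higher order. Kaptsov \cite{Ka} studies first order linear constraints, with variable coefficients, for the nonlinear wave equation. Equation \eqref{lin} has unbounded order in both variables. Eliminating $t$-derivatives turns it into a nonlinear constraint, and a compatibility computation handles only one order at a time. We know of no earlier classification covering all $P$, even for KdV.

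Complex analysis has given classifications of meromorphic solutions of ordinary differential equations \cite{Er,ELN,ENZ}. For soliton equations, Domrin \cite{Do} proved that local holomorphic solutions are meromorphic in $x$. No such property is available for \eqref{evo} in general, so our proof has to allow branch points and natural boundaries. It uses three known ideas. Singularities of solutions of \eqref{lin} follow characteristics \cite{Ki}; Lemma~\ref{split} is a form of this principle. Singularities can be studied by rescaling, as in \cite{Za}. A first integral fixes the free coefficient of a Laurent series, as in \cite{ELN}; this is the idea of Lemma~\ref{ode}(b).

\section{Illustration}

We state the result and then apply it. When $m=1$ and $q=2$, put $v=-f'(u)-\Lambda(0)$, so that the nonlinear term takes the usual form $vv_x$. If also $k=1$, then \eqref{evo} is Burgers' equation
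\begin{equation}\label{burgers}
v_t+vv_x=Dv_{xx},\qquad D=\Lambda'(0).
\end{equation}

\begin{theorem}
Let $u$ be a nonconstant analytic solution of \eqref{evo} on a connected open subset of $\mathbb R^2$ or $\C^2$, and let $P\ne0$. Then $u$ satisfies \eqref{lin} if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha u_x+\beta u_t=0$ for some factor $\alpha\partial_x+\beta\partial_t$ of $P$.
\item[(b)] $m=1$, $q=2$, the operator $\partial_x^2$ divides $P$, and
\begin{equation}\label{rare}
v=\frac{x-x_0}{t-t_0}.
\end{equation}
\item[(c)] The equation is \eqref{burgers}, the operator $\partial_x^2(\partial_t+c\,\partial_x)$ divides $P$, and
\begin{equation}\label{exc}
v=c+\frac{x-x_0-ct}{t-t_0}-\frac{2D}{x-x_0-ct}.
\end{equation}
\end{enumerate}
Here $x_0,t_0,c$ are complex constants.
\end{theorem}

We call a solution as in (a) a plane wave. It is either a travelling wave or a function of $t$ alone. The solutions \eqref{rare} and \eqref{exc} are elementary. What is new is that the list is complete, so that trial substitution is replaced by the factorisation of $P$.

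Consider first the KdV equation with the soliton as seed. The common solutions of \eqref{kdv} and \eqref{wave} are exactly the travelling waves of speeds $c$ and $-c$. Apart from travelling waves, all the linear equations \eqref{lin} together yield only $u=-(x-x_0)/(6(t-t_0))$. In particular, a two-soliton solution satisfies no such equation.

For Burgers' equation, raising the order does help. Order one gives the travelling waves, order two adds \eqref{rare}, and order three adds \eqref{exc}. No higher order adds anything. For the KdV--Burgers, Kuramoto--Sivashinsky and Kawahara equations the list stops at order two. For the modified KdV, Gardner, Fisher, Nagumo and Swift--Hohenberg equations it stops at order one.

The theorem also settles superposition. A sum $\sum_j\varphi_j(x-c_jt)$ is annihilated by $\prod_j(\partial_t+c_j\partial_x)$. If such a sum is an analytic solution of \eqref{evo}, it is therefore a single travelling wave. A restriction of this kind was observed in \cite{Nair} on one example.

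Finally, the inviscid equation $u_t+uu_x=0$, which appears in \cite{Nair}, can be treated directly. Write $u=g(\xi)$, $x=\xi+tg(\xi)$ and $J=1+tg'(\xi)$. Let $P_N$ be the principal part of $P$, of degree $N\ge1$. For fixed $\xi$ the function $Pu$ is rational in $t$. Its most singular term at $J=0$ is a nonzero multiple of
\[
P_N(1,-g)\,g'\,(tg'')^{N-1}J^{1-2N}.
\]
For nonconstant $g$ this forces $g''=0$. Hence $u=(x-x_0)/(t-t_0)$ is the only nonconstant common solution.

\section{Proof}

All variables are complex from now on. We shall show that a common solution which is not a polynomial in $x$ is singular along a straight line. Rescaling will show that no other singularity can reach this line, except in case (c). Liouville's theorem then makes the solution a travelling wave.

\subsection{Two estimates}

After scaling $t$ and $u$, we take $\Lambda$ and $f$ monic. Put $p=k/(q-1)$, so that $pq=p+k$. The class of monic equations is preserved by translations, by $x\mapsto x-ct$, and by $u\mapsto a^pu(ax,a^nt)$ for $a\in\C\setminus\{0\}$. For $0\le\lambda\le1$ and $\eta\in\C$ consider
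\begin{equation}\tag{$E_{\lambda,\eta}$}
\eta u_t=\partial_x^m\bigl(\Lambda_\lambda(\partial_x)u+f_\lambda(u)\bigr),
\end{equation}
where $\Lambda_\lambda(\xi)=\lambda^k\Lambda(\xi/\lambda)$ and $f_\lambda(z)=\lambda^{pq}f(\lambda^{-p}z)$. Thus $\Lambda_0=\xi^k$ and $f_0=z^q$. We call $\Lambda_\lambda(\partial_x)u+f_\lambda(u)$ the flux. The rescaling
\begin{equation}\label{scale}
u\longmapsto h^pu(x_0+hx,\,t_0+\mu t)
\end{equation}
changes $(\lambda,\eta)$ into $(h\lambda,\eta h^n/\mu)$.

\begin{lemma}\label{bound}
Let $0<d\le1$, and let $K$ be the closed $d$-neighbourhood of a segment $[x_*,x]$. Let $u$ solve $(E_{\lambda,\eta})$ near $K\times\{|t-t_1|\le\mu\}$. If $m=1$, let $F(t)$ be the flux at $x_*$. If $m=0$, put $F=0$. Then
\[
|u(x,t_1)|\le C\Bigl(d^{-p}+\Bigl(\frac{|\eta|(1+|x-x_*|)}{\mu}\Bigr)^{1/(q-1)}+\sup|F|^{1/q}\Bigr),
\]
where $C$ depends only on $\Lambda$ and $f$.
\end{lemma}

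\begin{proof}
Call the bracket $B$. For $0\le\rho\le1$, let $M(\rho)$ be the maximum of $\max(1,|u|/B)$ on the set obtained by replacing $d,\mu$ with $\rho d,\rho\mu$. Solve the equation for $f_\lambda(u)$, after integrating from $x_*$ if $m=1$. Cauchy's estimates give
\[
M(\rho)^q\le C(\rho'-\rho)^{-k}M(\rho'),\qquad\rho<\rho'.
\]
Iteration with $\rho_i=1-2^{-i}$ gives $M(0)\le\prod_{i\ge1}(C2^{ki})^{q^{-i}}<\infty$.
\end{proof}

In particular, a solution holomorphic on $\C\times\Delta$, where $\Delta$ is a disc, is a polynomial in $x$. If its degree is $e\ge1$, the equation requires $qe-m\le e$. Hence
\begin{equation}\label{poly}
m=1,\qquad q=2,\qquad e=1,\qquad\eta\ne0.
\end{equation}
For \eqref{evo}, substitution then gives \eqref{rare}.

\begin{lemma}\label{stable}
Let $u_\nu$ solve $(E_{\lambda_\nu,\eta_\nu})$ with $\eta_\nu$ bounded, and let $u_\nu\to U$ locally uniformly on a product of discs $B\times\Delta$. Suppose that $U$ extends holomorphically to $\Omega\times\Delta$, where $\Omega\supset B$ is a convex domain. Then $u_\nu$ extends to any given compact subset of $\Omega\times\Delta$ for large $\nu$, and converges there to $U$.
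\end{lemma}

\begin{proof}
The equation has Kovalevskaya form in $x$. Take Cauchy data on $x=x_1$ bounded by $M$ for $|t-t_1|<\delta\le1$. Apply the Cauchy--Kovalevskaya theorem after \eqref{scale} with $h=\delta^{1/n}$ and $\mu=\delta$. It gives a solution, bounded in terms of $M$ and $\delta$, on
\[
|x-x_1|<\kappa\delta^{1/n},\qquad|t-t_1|<\kappa\delta,
\]
where $\kappa>0$ depends on $M$ but not on $\delta$ or $\nu$. By Vitali's theorem, convergence therefore advances within $\Omega$ by a distance $\kappa\delta^{1/n}/2$, at the cost of $\delta$ in the $t$-radius. On a fixed compact set the same $M$, determined by $U$, serves at every step for large $\nu$. Taking $N$ steps with $\delta=\varepsilon/N$ costs $\varepsilon$ and advances $\kappa\varepsilon^{1/n}N^{1-1/n}/2$. This tends to infinity with $N$, since $n\ge2$.
\end{proof}

\subsection{The ordinary differential equation}

Write $(e)_k=e(e-1)\cdots(e-k+1)$ and $\chi(e)=(e)_k-q(-p)_k$. Suppose that a meromorphic solution $U$ of $(E_{0,\eta})$ has a pole along $x=0$. Balancing terms shows that the pole has order $p$, and that its leading coefficient is a constant $A$ with $A^{q-1}=-(-p)_k$. If $a(t)x^e$ is the next nonzero term, then $\chi(e)\,\partial_x^mx^{e-k}=0$. For integers $-p<e<k$ we have $|(e)_k|<|(-p)_k|$, so $\chi(e)\ne0$. Hence
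\begin{equation}\label{laurent}
U=Ax^{-p}+O(x^k).
\end{equation}

\begin{lemma}\label{ode}
Let $W(x)$ solve $W^{(k)}+W^q=F$, where $F$ is a constant.
\begin{enumerate}
\item[(a)] If $W$ is algebraic, all its branches are bounded at infinity.
\item[(b)] If $W$ is rational, it has at most one pole.
\item[(c)] If $W$ is nonconstant and holomorphic for $\re x>0$, then $F^{q-1}$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On an unbounded branch, the leading term of $W^q$ could not cancel.

(b) Let $W$ be nonconstant, with $W=\gamma+\beta x^{-e}+\cdots$ at infinity and $\beta\ne0$. The term $q\gamma^{q-1}\beta x^{-e}$ cannot cancel, so $\gamma=F=0$. Suppose that $W$ has two poles, one of them at $0$. Then $W=Ax^{-p}+ax^e+\cdots$ at $0$, with $a\ne0$, $e\ge k$ and $\chi(e)=0$. Since $q(-p)_k=(-1)^k(p+k)_k$, it follows that $k$ is even and $e=p+k$.

For even $k$ there is a first integral $I$ with $I'=W'(W^{(k)}+W^q)$. It is $W^{q+1}/(q+1)$ plus a quadratic form in $W',\dots,W^{(k-1)}$. The limit at infinity shows that $I=0$. On a trial function $Ax^{-p}+ax^e$ with arbitrary $e$, the part of $I$ linear in $a$ is $a\phi(e)x^{e-p-k}$, where $\phi$ is a polynomial satisfying
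\[
(e-p-k)\phi(e)=-pA\chi(e).
\]
So the constant term of $I$ for our solution is $-pAa\chi'(p+k)$. This is not zero, a contradiction.

(c) We may assume $F\ne0$. Lemma~\ref{bound} bounds $W$ on $\re x\ge1$. Limits of translates with $\re x\to\infty$ are bounded entire solutions, hence constant roots of $\gamma^q=F$. By connectedness, $W$ tends uniformly to one root $\gamma$ as $\re x\to\infty$.

By the three lines theorem, $M(r)=\sup_{\re x=r}|W-\gamma|$ is logarithmically convex, and it decreases to $0$. Hence $M(r')\le e^{C|r-r'|}M(r)$ for $r,r'\ge2$. Choose $x_i$ with $r_i=\re x_i\to\infty$ and $|W(x_i)-\gamma|\ge M(r_i)/2$. A subsequence of $(W(x+x_i)-\gamma)/M(r_i)$ tends to a nonzero solution of $w^{(k)}+q\gamma^{q-1}w=0$ that is bounded on the imaginary axis. So $\kappa^k=-q\gamma^{q-1}$ has a real root $\kappa$, and $F^{q-1}=(-\kappa^k/q)^q$ is real.
\end{proof}

\subsection{The linear equation}

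Let $P$ have degree $N\ge1$. Write its principal part as a multiple of $\prod_jT_j^{b_j}$, where the $T_j$ are pairwise nonproportional constant vector fields. Choose nonzero linear forms $\ell_j$ with $T_j\ell_j=0$.

Suppose that a function is holomorphic on $\ell_j^{-1}(B)$, where $B$ is a disc. We call $y\in\partial B$ \emph{singular} for it if it extends to $\ell_j^{-1}(B')$ for no neighbourhood $B'$ of $y$.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(a)] If $y$ is singular, the function extends across no point of the line $\ell_j=y$.
\item[(b)] A holomorphic solution of \eqref{lin} on a convex domain $\Omega$ is a sum $\sum_ju_j$, with $u_j$ holomorphic on $\ell_j^{-1}(\ell_j\Omega)$. The components $u_j$ are unique up to entire functions. If $P$ is homogeneous, then locally one can take $T_j^{b_j}u_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use coordinates $(\ell_j,s)$, and suppose that the function extends near $(y,s_0)$. Expand it as $\sum a_i(s)(\ell_j-y_1)^i$, with $y_1\in B$ close to $y$. The $a_i$ are entire. The upper regularisation of $\limsup i^{-1}\log|a_i|$ is subharmonic and bounded above on $\C$, so it is constant, possibly $-\infty$. Near $s_0$ it is less than $-\log|y-y_1|$. By Hartogs' lemma the series converges locally uniformly beyond $y$ for all $s$. So $y$ is not singular.

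(b) Choose coordinates $(y,s)$, centred in $\Omega$, in which $P$ is monic of degree $N$ in $\partial_s$ and $\ell_j=y+a_js$. The vector $Y=(u,\dots,\partial_s^{N-1}u)$ satisfies $Y_s=\mathsf A(\partial_y)Y$ for a polynomial matrix $\mathsf A$. For large $\xi$, the eigenvalues of $\mathsf A(\xi)$ fall into groups $a_j\xi+o(\xi)$. The spectral projections $\Pi_j(\xi)$ of these groups are holomorphic for large $\xi$. The resolvent integral over the circle of radius $\varepsilon'|\xi|$ about $a_j\xi$ shows that, for every $\varepsilon>0$,
\[
\|e^{y\xi+s\mathsf A(\xi)}\Pi_j(\xi)\|\le Ce^{(|\ell_j|+\varepsilon)|\xi|},
\]
locally uniformly in $(y,s)$. Write $Y(y,0)=\sum Y_iy^i/i!$, with $\|Y_i\|\le Ci!\,r^{-i}$, and put
\[
Z_j=\sum_{i\ge0}\frac1{2\pi\sqrt{-1}}\oint e^{y\xi+s\mathsf A(\xi)}\Pi_j(\xi)Y_i\,\frac{d\xi}{\xi^{i+1}},
\]
the integrals being over large circles. Taking $|\xi|=i/(|\ell_j|+\varepsilon)$ for large $i$ shows that the series converges for $|\ell_j|<r$. The sum $\sum_jZ_j$ solves the same Cauchy problem as $Y$, so it equals $Y$. Its first entry gives a local decomposition. For homogeneous $P$ we have $(\mathsf A-a_j\xi)^{b_j}\Pi_j=0$, which gives the last assertion.

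For uniqueness, let $\sum u_j=0$ near $0$, and let $r_j$ be the largest radius for which $u_j$ is holomorphic on $|\ell_j|<r_j$. Suppose that some $r_j$ is finite. As the forms are nonproportional, there is a point $z$ at which $\max_j|\ell_j(z)|/r_j=1$ is attained for only one $j$. Near each point $e^{i\theta}z$, the function $-\sum_{l\ne j}u_l$ extends $u_j$. By (a) there is no singular point on the circle of radius $r_j$, which is impossible.

Local decompositions thus differ by entire functions. They can be patched together, because $\Omega$ is simply connected and meets each line $\ell_j=\text{const}$ in a connected set.
\end{proof}

We shall use this lemma in the following form.
\begin{equation}\label{cont}
\text{If $u$ continues to a convex domain $\Omega$, then $\ell_j\Omega$ contains no singular point of $u_j$.}
\end{equation}
Multiplying $P$ by $\partial_x$ if necessary, we take the forms to be $\ell_\infty=t$ and $\ell_j=x-c_jt$. We call the latter indices finite.

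\subsection{The limiting partial differential equations}

\begin{lemma}\label{galois}
Let $U=\sum y_i(x)t^i$ solve $(E_{0,\eta})$ near $(x_1,0)$. Let $\mathcal M\supset\C$ be a subfield of the field $\mathcal K$ of meromorphic germs at $x_1$. Suppose that all but finitely many coefficients of $U$ and of $U^q$ lie in $\mathcal M$. Then $U_t=0$, or all the $y_i$ lie in $\mathcal M$.

If $\eta=0$, the same holds with $x$ and $t$ interchanged, and the hypothesis on $U^q$ is then unnecessary.
\end{lemma}

\begin{proof}
Suppose that $U_t\ne0$, and let $d$ be the largest index with $y_d\notin\mathcal M$. Choose an automorphism $\sigma$ of the algebraic closure $\overline{\mathcal K}$ that fixes $\mathcal M$ and moves $y_d$. Let it act on coefficients. Then
\begin{equation}\label{conj}
\delta=U-\sigma U,\qquad g=U^q-(U-\delta)^q
\end{equation}
are polynomials in $t$, and $\deg\delta=d$. Hence $U$ is algebraic over $\overline{\mathcal K}(t)$. It has finitely many Puiseux expansions at $t=\infty$. They all solve $(E_{0,\eta})$, because derivations extend uniquely to algebraic extensions.

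Call an expansion unbounded if its leading exponent $e$ is positive. We claim that in an unbounded expansion all nonnegative powers of $t$ have coefficients in $\C$. For $m=0$ there is no unbounded expansion, since $U^q$ would dominate. For $m=1$, let $e'$ be the largest exponent whose coefficient depends on $x$. Then $qU^{q-1}U_x$ has order $(q-1)e+e'$, and only $\eta U_t$ can balance it. So $(q-1)e+e'\le e-1$, whence $e'\le-1$. This proves the claim.

Fix one expansion of $U$. The resulting expansion of $\sigma U=U-\delta$ is the image under $\sigma$ of another expansion of $U$. If both were bounded, $\delta$ and $g$ would be independent of $t$, and \eqref{conj} would give $U_t=0$. So either $d\ge1$, or $d=0$ and both are unbounded. By the claim, $y_d-\sigma y_d$ lies in a finite subset of $\C$ that does not depend on $\sigma$. The same applies to every power $\sigma^j$, since $y_d-\sigma^jy_d=j(y_d-\sigma y_d)\ne0$. These values are all distinct, a contradiction.

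Now let $\eta=0$ and expand in powers of $x$. Then $\sigma$ commutes with $\partial_x$, so both $U$ and $\sigma U$ satisfy an equation of the form in Lemma~\ref{ode}. Thus $g+\partial_x^k\delta$ is independent of $x$, and $g$ is a polynomial. Both functions are algebraic in $x$, and they are bounded at infinity as in Lemma~\ref{ode}(a). So $\delta$ and $g$ are independent of $x$, and $U_x=0$.
\end{proof}

\begin{lemma}\label{fixed}
Let $U$ be a meromorphic solution of $(E_{0,\eta})$ on $\C\times\Delta$ whose polar set is a nonempty union of lines $x=\mathrm{const}$. Then either $U_t=0$, or $m=k=1$, $q=2$, $\eta\ne0$ and
\[
U=\frac1{x-x_0}-\frac{\eta(x-x_0)}{2(t-t_0)}.
\]
\end{lemma}

\begin{proof}
By \eqref{laurent}, $V=U_t$ is holomorphic and vanishes to order at least $k$ on the polar lines. We first show that $V$ is a polynomial in $x$.

We may assume that $\Delta$ contains $|t|\le2\tau$. Fix $r\ge1$. For $0\le\rho\le1$, let $M(\rho)$ be the maximum of $|V|$ on $|x|\le r+\rho$, $|t|\le\tau(1+\rho)$. Let $\rho'=\rho+\delta\le1$, and write $M=M(\rho)$, $M'=M(\rho')$. Suppose that $M\ge1$ is attained at $(x_1,t_1)$. By Schwarz's lemma, $V(\cdot,t_1)$ has no zero within distance $d=\delta M/(4M')$ of $x_1$. So no polar line comes that close.

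If $m=1$, the flux has $x$-derivative $\eta V$, so at $x_1$ it is $O(rM')$. Lemma~\ref{bound}, with $x_*=x=x_1$, and Cauchy's estimate in $t$ give
\[
M\le C\delta^{-1}\bigl(d^{-p}+\delta^{-1}+(rM')^{1/q}\bigr).
\]
Hence
\[
\max(1,M)\le Cr\delta^{-p-2}\max(1,M')^\theta,\qquad\theta=\max\Bigl(\frac p{p+1},\frac1q\Bigr)<1,
\]
with $C$ independent of $r$. Iteration as in Lemma~\ref{bound} gives $M(0)\le Cr^{1/(1-\theta)}$. So $V$ is a polynomial in $x$.

Suppose that $V\ne0$. The equation $\eta V_t=\partial_x^m(\partial_x^kV+qU^{q-1}V)$ shows that $U^{q-1}$ is rational in $x$, and hence so is $U$. The polynomial part of $U$ is independent of $x$ unless \eqref{poly} holds, and its $t$-derivative is $V$. Since $V$ has a zero of order at least $k$ at each pole, we get \eqref{poly}, $k=1$, and a single pole $x_0$. Then \eqref{laurent} gives $U=(x-x_0)^{-1}+\alpha(t)(x-x_0)$, and the equation reads $\eta\alpha'=2\alpha^2$.
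\end{proof}

\begin{lemma}\label{homog}
A local holomorphic solution $U$ of $(E_{0,0})$ that satisfies \eqref{lin} with $P$ homogeneous is a plane wave.
\end{lemma}

\begin{proof}
Suppose that it is not. We first show that $U$ is meromorphic on $\C^2$. By Lemma~\ref{split}, near a point taken as origin,
\[
U=\sum_j\sum_{i<b_j}s_j^i\,g_{ji}(\ell_j),
\]
where $s_j=t$ for finite $j$ and $s_\infty=x$. The flux is a function $F(t)$. Let $r_j$ be the largest radius within which all the $g_{ji}$ are meromorphic, together with $F$ when $j=\infty$.

If some $r_j$ is finite, choose $z$ at which $\max_j|\ell_j(z)|/r_j=1$ is attained for only one $j$. The terms with other indices are meromorphic near $z$. Use coordinates $(\ell_j,s_j)$; for finite $j$ this leaves $(E_{0,0})$ unchanged. Expand $U$ in $s_j$ about a generic value near $s_j(z)$. All but finitely many coefficients lie in the field $\mathcal M$ of meromorphic functions on a small disc about $\ell_j(z)$. For finite $j$ the same is true of $U^q=F-\partial_x^kU$. By Lemma~\ref{galois}, every coefficient lies in $\mathcal M$. So the $g_{ji}$ extend to this disc, and so does $F$ if $j=\infty$. The same argument works at every $e^{i\theta}z$, contrary to the choice of $r_j$.

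Thus $U$ is meromorphic on $\C^2$ with poles on lines. By \eqref{poly}, some polar line has finite speed. If all such lines are parallel, Lemma~\ref{fixed} in a moving frame makes $U$ a plane wave. So two of them cross, say at the origin. By \eqref{laurent}, near the origin
\[
U=\sum_jA_j(x-c_jt)^{-p}+t^{-L}h(x,t),
\]
where $h$ is holomorphic, $L$ is an integer, and the sum has at least two nonzero terms.

Expand $U=\sum_{e\ge e_0}U_e$ in homogeneous parts, with $U_{e_0}\ne0$. Suppose that $e_0<-p$. Then $\partial_x^mU_{e_0}^q=0$, so $m=1$ and $U_{e_0}$ depends only on $t$. If $U_{e_1}$ is the first part that depends on $x$, the term $qU_{e_0}^{q-1}\partial_xU_{e_1}$ cannot cancel in the equation. Therefore $e_0=-p$. Now $U_{-p}(x,1)$ is a rational solution of the ordinary differential equation with at least two poles. This contradicts Lemma~\ref{ode}(b).
\end{proof}

\subsection{Solutions with a singular line}

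Let $H$ denote a disc $|x-r|<r$ or the half-plane $\re x>0$. A function has a \emph{wall} on $H\times\Delta$ if it is holomorphic there and extends across no point $(0,t)$ with $t\in\Delta$. By Lemma~\ref{stable}, a locally uniform limit of solutions with walls, with $\eta$ bounded, again has a wall.

\begin{lemma}\label{compact}
Let $u_\nu$ solve $(E_{\lambda_\nu,\eta_\nu})$, with $\eta_\nu$ bounded, and have a wall on a fixed product of discs $H\times\Delta$. Let $z\in H\times\Delta$. If $u_\nu(z)$ is bounded, then $u_\nu$ is locally bounded. If $u_\nu(z)\to\infty$, then $u_\nu/u_\nu(z)\to1$ locally uniformly.
\end{lemma}

\begin{proof}
For $m=0$, Lemma~\ref{bound} gives local boundedness. Let $m=1$. After shrinking and scaling $\Delta$, we may assume that it is the unit disc and that the solutions continue across its boundary. It suffices to find a subsequence that either is locally bounded or tends to $1$ after division by constants tending to infinity.

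Let $F_\nu(t)$ be the flux at a fixed $x_*\in H$, and let $t_\nu$ maximise $(1-|t|^2)^2|F_\nu(t)|$. If the maxima are bounded, Lemma~\ref{bound} gives local boundedness. Suppose that they tend to infinity. Put
\[
M_\nu=|F_\nu(t_\nu)|,\qquad\mu_\nu=\tfrac12(1-|t_\nu|),\qquad h_\nu=M_\nu^{-1/(pq)}.
\]
Then $|F_\nu|\le16M_\nu$ for $|t-t_\nu|<\mu_\nu$. Also $M_\nu\mu_\nu^2\to\infty$, so $\mu_\nu^{-1}=o(M_\nu^{1-1/q})$.

Rescale about $(0,t_\nu)$ with $h_\nu,\mu_\nu$. For $(x,t)$ in a compact subset of $\{\re x>0\}\times\{|t|<1\}$, Lemma~\ref{bound} gives $u_\nu=O(M_\nu^{1/q})$ on the segment from $x_*$ to $h_\nu x$ at time $t_\nu+\mu_\nu t$. Hence $\partial_tu_\nu=o(M_\nu)$ there, and the flux varies by $o(M_\nu)$ along the segment. Along a subsequence the rescaled solutions therefore tend to a function $U$ with a wall, and
\[
\partial_x^kU+U^q=F(t),\qquad F(t)=\lim M_\nu^{-1}F_\nu(t_\nu+\mu_\nu t).
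\]
Since $U$ has a wall, it is nonconstant in $x$ for generic $t$. By Lemma~\ref{ode}(c) the holomorphic function $F^{q-1}$ is real, so $F$ is constant.

On the other hand, maximality at $t_\nu$ gives
\[
\mu_\nu\,\frac{|F_\nu'(t_\nu)|}{M_\nu}=\frac{2|t_\nu|}{1+|t_\nu|}.
\]
So $t_\nu\to0$. The functions $F_\nu/F_\nu(t_\nu)$ are then locally bounded on $\Delta$. They tend to $1$ near $0$, hence on all of $\Delta$. By Lemma~\ref{bound}, $u_\nu/F_\nu(t_\nu)^{1/q}$ is locally bounded. The integrated equation shows that each of its limits has $q$th power $1$. This gives the required subsequence.
\end{proof}

The last lemma lets us continue a solution in $t$. Eliminating $t$-derivatives from \eqref{lin} by \eqref{evo} gives a polynomial relation $\Phi(u,\partial_xu,\dots,\partial_x^ru)=0$ of some order $r$. Let $S$ be its separant, that is, the derivative of $\Phi$ with respect to $\partial_x^ru$.

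\begin{lemma}\label{sep}
Let $W(x)$ be a nonconstant solution of the equation in Lemma~\ref{ode}. Let $g_\nu$ be holomorphic functions such that $\lambda_\nu^pg_\nu(\lambda_\nu x)\to W(x)$ uniformly on a disc, where $\lambda_\nu\to0$. Then $S[g_\nu]\not\equiv0$ for large $\nu$. In particular $\Phi\ne0$.
\end{lemma}

\begin{proof}
Put $L=\partial_x^m\Lambda(\partial_x)$ and $a=f'(u)$, and write $P=\sum_jp_j(\partial_x)(\partial_t-L)^j$. The linearisation of $\Phi$ is $\sum_jp_j(\partial_x)B_j$, where
\[
B_0=1,\qquad B_{j+1}=(B_j)_t+[B_j,L]+B_j\circ\partial_x^m\circ a.
\]
By induction $B_j$ has order at most $o_j$, where $o_0=0$ and $o_j=m+(j-1)(n-1)$ for $j\ge1$. Its coefficient $\beta_j$ at that order satisfies $\beta_0=1$, $\beta_1=a$ and, for $j\ge1$,
\[
\beta_{j+1}=-n\,\partial_x\beta_j\quad(k\ge2),\qquad\qquad\beta_{j+1}=-2\,\partial_x\beta_j+a\beta_j\quad(k=1).
\]
So the coefficient of the linearisation at order $\max_j(\deg p_j+o_j)$ is a nontrivial constant linear combination of the $\beta_j$. We show that it does not vanish on $g_\nu$. This also identifies it with $S$.

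For $j\ge1$, the function $\lambda_\nu^{k+j-1}\beta_j[g_\nu](\lambda_\nu x)$ tends to the expression $\beta_j^0$ formed with $a=qW^{q-1}$. The exponents are positive and increase with $j$. So the largest $j$ present dominates, provided that $\beta_j^0\not\equiv0$.

If $k\ge2$ and $\beta_j^0\equiv0$, then $W^{q-1}$ is a polynomial, and $W$ is constant by Lemma~\ref{ode}(a). If $k=1$, write $qW^{q-1}=-2\psi'/\psi$. Then $\beta_j^0=(-2)^j\psi^{(j)}/\psi$. If this vanishes, $\psi$ is a nonconstant polynomial, and $W^{q-1}$ has a simple pole with negative residue. But the equation $W'+W^q=F$ makes that residue equal to $p>0$.
\end{proof}

\subsection{Completion of the proof}

Let $u=\sum u_j$ be a common solution near the origin. If all the components of finite speed are entire, then $u$ is a polynomial in $x$. It is then a function of $t$ or is given by \eqref{rare}.

Otherwise, let $r_j$ be the radii of the components. Choose a vector $z$ close to the $x$-axis at which $\max_j|\ell_j(z)|/r_j$ is attained for just one $j$, a finite one. Multiply $z$ by a complex number so that $\ell_j(z)$ is a singular point of $u_j$ on the circle of radius $r_j$. Move the origin to $z$, pass to the frame of speed $c_j$, and rotate $x$ by a complex scaling. Calling this index $0$, we reach the following position. The component $u_0$ has a wall on $H_0\times\C$ for a disc $H_0$, and all other components are holomorphic near the origin.

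\medskip\noindent\emph{Burgers' equation.}
Let $m=k=1$ and $q=2$. After adding a constant to $u$, the equation is $(E_{0,1})$. By the Cole--Hopf substitution, $u=\varphi_x/\varphi$ with $\varphi_t=\varphi_{xx}$. By Lemma~\ref{split}, $\varphi$ is entire in $x$. So $u$ is meromorphic on $\C\times\Delta$, with a pole along $x=0$.

On any polar curve $x=\xi(t)$, the most singular term of $Pu$ gives $P_N(1,-\xi')=0$. Thus the polar curves are lines with finitely many speeds. A solution of the heat equation that vanishes on $x=0$ is odd in $x$. By Galilean invariance, the polar set is therefore symmetric about each of its lines. If one line had speed $c\ne0$, repeated reflection in it and in $x=0$ would give all the speeds $2c,4c,\dots$. So all the poles are at rest. Lemma~\ref{fixed} now gives a travelling wave or \eqref{exc}.

\medskip
From now on the equation is not Burgers' equation. Let $\rho$ be the largest radius such that every $u_j$ with $j\ne0$ is holomorphic near the set $x=0$, $|t|<\rho$. We claim that $\rho=\infty$.

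Suppose not. Then there is $t_0$ with $|t_0|=\rho$ such that the set $J$ of indices $j\ne0$ for which $\ell_j(0,t_0)$ is singular is nonempty. Put $t=t_0(1-s)$ and regard $u$ as a function of $(x,s)$. It solves $(E_{1,\eta_0})$ with $\eta_0=-1/t_0$. For finite $j\in J$ put $\kappa_j=1/(c_jt_0)$. Then $u_j$ is holomorphic for $|1-s-\kappa_jx|<1$ and singular on the line
\begin{equation}\label{line}
s+\kappa_jx=0 .
\end{equation}

We shall use the two families
\[
U_\lambda(x,s)=\lambda^pu(\lambda x,\lambda s),\qquad W_\lambda(x,s)=\lambda^pu(\lambda x,\lambda^ns).
\]
Let $\Delta$ be a disc with compact closure in $\re s>0$. For small $\lambda$, the function $U_\lambda$ has a wall on $H\times\Delta$ if the disc $H$ is small enough, and $W_\lambda$ has one for any given disc $H$. Both families are locally bounded there as $\lambda\to0$.

To see this, enlarge $\Delta$ to contain $[2^{-n},1]$, and put $M(\lambda)=|U_\lambda(\varepsilon,1)|$ for a small $\varepsilon>0$. Then $M(\lambda/2)=2^{-p}|U_\lambda(\varepsilon/2,1/2)|$. Lemma~\ref{compact} gives a constant $M_0$ with
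\[
M(\lambda/2)\le\max(M_0,M(\lambda))
\]
for all small $\lambda$. So $M$ is bounded, and Lemma~\ref{compact} gives local boundedness. For $W_\lambda$, use the point $(\varepsilon/2,2^{-n})$ instead.

\medskip\noindent\emph{Step 1: $\kappa_j>0$ for every finite $j\in J$.}
A subsequence of $U_\lambda$ tends to a solution $U$ of $(E_{0,0})$ that is annihilated by the principal part of $P$. By Lemma~\ref{homog}, $U$ is a plane wave. It has a wall, so $U=U(x)$, holomorphic on $H$. By Vitali's theorem and Lemma~\ref{stable}, the subsequence extends and converges on $H\times\{\re s>0\}$. If $\kappa_j$ is not a positive real number, this set meets the line \eqref{line}, which is invariant under the scaling. That contradicts \eqref{cont}.

\medskip\noindent\emph{Step 2: $\infty\notin J$.}
By Step 1, $u$ has a wall on a product $\{|x-r|<r\}\times\{|s-r|<r\}$. A subsequence of $W_\lambda$ tends to a solution $W$ of $(E_{0,\eta_0})$ with a wall on $\{\re x>0\}\times\{\re s>0\}$. We work along this subsequence.

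Give $\partial_x$ weight $1$ and $\partial_s$ weight $n$. The part of $P$ of highest weight annihilates $W$. It has the form $Q\,\partial_s^b$, where the principal part of $Q$ is a multiple of a power of $\partial_x$. By Lemma~\ref{split}, $\partial_s^bW$ is entire in $x$. By the equation, so is $\partial_s^b(W^q)$. Apply Lemma~\ref{galois} with $\mathcal M$ the field of meromorphic functions on $\C$. Either $W_s=0$, or $W$ is meromorphic in $x$ with poles at rest. In the second case Lemma~\ref{fixed} again gives $W_s=0$. Thus $W=W(x)$, and it is nonconstant because it has a wall.

We next carry this convergence down to $s=0$. Fix concentric discs $B_1\Subset B_2\Subset B_3\Subset B_4\Subset\{\re x>0\}$. For real $0<s\le1$, the flux of $W_\lambda$ at $x_*=s^{1/n}$ is $O(s^{-pq/n})$ on the disc of radius $s/2$ about $s$. This follows from the local boundedness of $W_{\lambda s^{1/n}}$. Lemma~\ref{bound}, with $d$ comparable to $s^{1/n}$, gives
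\[
|W_\lambda|\le C\bigl(s^{-p/n}+s^{-1/(q-1)}\bigr)\le2C/s
\]
near $\overline B_4$. By Cauchy's estimates, on $B_4$ we have
\[
\eta_0\,\partial_sW_\lambda=\partial_x^mf_\lambda(W_\lambda)+g,\qquad|g|\le C_1|\eta_0|/s,
\]
with $C_1$ independent of $\lambda$.

Fix a small $s_1>0$. For small $\lambda$ we have $|W_\lambda(\cdot,s_1)|\le C_0=1+\sup_{B_4}|W|$ on $B_4$. Follow the characteristics $\eta_0\,dx/ds=-mf_\lambda'(W_\lambda)$ from $B_3\times\{s_1\}$ towards $s=0$. Put
\[
G(s)=C_0+1+C_1\log(s_1/s).
\]
As long as a characteristic stays in $B_4$ and $|W_\lambda|\le G$ on it, its displacement is $O(\int_0^{s_1}G^q\,ds)=O(s_1)$. The contribution of $f_\lambda$ to the change in $W_\lambda$ along it has the same bound. For small $s_1$, both conditions therefore persist on $(0,s_1]$. The flow is holomorphic in $x$ and $O(s_1)$-close to the identity, so by Rouch\'e's theorem the image of $B_3$ covers $B_2$.

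Hence $|W_\lambda|\le G$ on $B_2$, and the equation gives $|\partial_sW_\lambda|\le CG^q$ on $B_1$. So the limit $W_\lambda(x,0+)$ exists uniformly on $B_1$ and differs from $W_\lambda(x,s_1)$ by $O(s_1)$. As $s_1$ is arbitrary, $W_\lambda(\cdot,0+)\to W$ on $B_1$.

By Lemma~\ref{sep}, there is a point $x_1$ at which $S[u(\cdot,0+)]\ne0$. The relation $\Phi=0$ has order $r\ge1$, because $u$ is not constant. Near the limiting jet at $x_1$ it can be solved for $\partial_x^ru$. Together with \eqref{evo}, this gives holomorphic autonomous systems
\[
Y_x=X(Y),\qquad Y_s=Z(Y),\qquad Y=(u,\dots,\partial_x^{r-1}u),
\]
on a fixed neighbourhood of that jet. Solving them from $(x_1,s)$, with $s>0$ small, continues $u$ to a neighbourhood of $(x_1,0)$. By \eqref{cont}, $\infty\notin J$.

\medskip\noindent\emph{Step 3: $J$ is empty.}
By Step 2, for small $H$ and $\varepsilon$ the function $u$ is holomorphic on the convex set
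\[
x\in H,\qquad|s|<\varepsilon,\qquad|1-s-\kappa_jx|<1\quad(j\in J).
\]
This set contains a point $(x_*,0)$ with $x_*>0$, and the flux is bounded near that point. Apply Lemma~\ref{bound} from $x_*$, with $d$ and $\mu$ comparable to $\lambda$. Since $1/(q-1)\le p$, it shows that $U_\lambda$ is locally bounded on the cone
\[
\re x>0,\qquad\re(s+\kappa_jx)>0\quad(j\in J).
\]
So the subsequence of Step 1 converges on this cone, and $U(x)$ is holomorphic for $\re x>0$. By Lemma~\ref{stable}, the subsequence extends to a convex neighbourhood of a segment joining the cone to the point $(1,-\kappa_j)$. This point lies on \eqref{line}, contrary to \eqref{cont}. Thus $J$ is empty, and the claim $\rho=\infty$ follows.

\medskip
All components other than $u_0$ are therefore entire, and $u$ has a wall on $H_0\times\C$. The functions $u(x,\nu t)$ solve $(E_{1,1/\nu})$ and agree at $t=0$. By Lemma~\ref{compact} they are locally bounded. So $u(x,\cdot)$ is a bounded entire function, and $u_t=0$. In the original frame, $u$ is a travelling wave.

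It remains to check the conditions on the original operator $P$. Let $u=\varphi(\ell)$ be a plane wave with $T\ell=0$. If $T$ does not divide $P$, then $\varphi$ satisfies a nontrivial linear equation with constant coefficients, so $u$ is entire. By \eqref{poly} and \eqref{rare}, it depends only on $t$. It is then constant, by the equation if $m=1$ and by Lemma~\ref{bound} and Liouville's theorem if $m=0$.

For \eqref{rare}, the derivatives of $1/(t-t_0)$ are linearly independent. So $Pu=0$ holds exactly when $\partial_x^2$ divides $P$. For \eqref{exc}, the pole along $x=x_0+ct$ is annihilated exactly when $\partial_t+c\,\partial_x$ divides $P$, and the rest is treated like \eqref{rare}. This proves the theorem.\qed

\section{Limitation}

The linear equation must have constant coefficients. The self-similar solutions of \eqref{kdv} satisfy $xu_x+3tu_t+2u=0$, so the list is longer when variable coefficients are allowed. We have not determined it.

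The form of the nonlinearity also matters. The equation $u_t=u_{xx}+u_x^2+u^2$ has solutions $a(t)+b(t)\cos x$, which satisfy $u_{xxx}+u_x=0$; see \cite{GS}. Our proof does not cover $m\ge2$, systems, or several space variables.

Finally, for a common solution that is only $C^\infty$, we obtain the conclusion locally on a dense open set. In any open set, choose a nonzero polynomial relation among the $x$-derivatives of $u$ that holds on some open subset and has least order, and then least degree. One exists because $\Phi\ne0$. Its separant is nonzero somewhere in that subset. Near such a point $u$ is constant or solves analytic systems as in Step 2. It is therefore analytic there, and the theorem applies.

\end{document}
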